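\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[text={6.5truein,9truein},left=1truein,top=1truein]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{definitions}[para]{Definitions}

\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{maintheorem}[para]{Main Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{corollary}[para]{Corollary}
\numberwithin{equation}{para}

\newcommand\HH{{\bf H}}
\newcommand\ZZ{{\bf Z}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\rank}{rank}

\title{Successive minima in hyperbolic $3$-manifolds with $k$-free fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
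Let $M$ be a closed, orientable hyperbolic $3$-manifold whose fundamental group is $k$-free, $k\ge3$. Guzman conjectured that at some point of $M$ the loops of length less than $\log(2k-1)$ lie in a subgroup of rank at most $k-3$. She proved this for $k=5$, and for larger $k$ subject to a conjecture on free groups; Guzman and Shalen later proved it for all $k$. We give a short proof of the unconditional theorem, with no nerves, simplicial complexes or trees. We attach successive minima $\lambda_1\le\lambda_2\le\cdots$ to each point, and use one Mayer--Vietoris sequence to find a point where $\lambda_{k-2}=\lambda_{k-1}=\lambda_k$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of a theorem that turns algebraic information about a hyperbolic $3$-manifold into information about its short loops.

The \emph{rank} of a group is the least number of elements that generate it. A group is \emph{$k$-free} if all its subgroups of rank at most $k$ are free, and \emph{locally free} if all its finitely generated subgroups are free. The theorem is the following.

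\begin{maintheorem}\label{main}
Let $k\ge3$, and let $M$ be a closed, orientable hyperbolic $3$-manifold with $k$-free fundamental group. There is a point $p\in M$ such that every set of elements of $\pi_1(M,p)$ represented by loops of length less than $\log(2k-1)$ generates a subgroup of rank at most $k-3$.
\end{maintheorem}

The case $k=3$ comes from \cite{ACCS} and \cite{ACS}, and the case $k=4$ is due to Culler and Shalen \cite[Theorem 1.4]{cs}; both were used to bound the volume of $M$ from below. For $k\ge5$, Guzman \cite[Conjecture 1.1]{Guzman} conjectured that the short loops at some point are contained in a subgroup of rank at most $k-3$. Her main result \cite[Theorem 1.3]{Guzman} derives this from the case $m=k-2$ of a conjecture on joins and intersections of rank-$m$ subgroups of a free group. She verified the latter for $m=3$, and so settled the case $k=5$ \cite[Theorem 1.4]{Guzman}. The group-theoretic conjecture holds for $m=4$ by Soroko \cite{Soroko}, but Hunt \cite{Hunt} showed that it fails for $m=5$. Guzman and Shalen \cite{GS} dispensed with it and proved Theorem \ref{main} as stated, which contains both of Guzman's theorems.

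The proof in \cite{GS} is the simplest we know of. Like those in \cite{cs} and \cite{Guzman}, it covers $\HH^3$ by cylinders and studies the nerve of the cover. It deletes the simplices of small ``internal rank,'' and proves by an analysis of links that what remains is contractible. It then divides the remainder into two strata, bounds the local ranks of groups attached to their components, and passes to normalizers. Finally it builds an action of $\pi_1(M)$ on a tree, which is excluded by $3$-manifold topology.

Those proofs fix the length $\log(2k-1)$ at the outset. We let the length vary with the point. Write $M=\HH^3/\Gamma$, and let $\lambda_j(P)$ be the least number $L$ such that some free subgroup of $\Gamma$ of rank $j$ has a basis whose elements move $P\in\HH^3$ by at most $L$. We prove:

\begin{theorem}\label{equal}
Under the hypotheses of Theorem \ref{main}, there is a point $P\in\HH^3$ with
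\[\lambda_{k-2}(P)=\lambda_{k-1}(P)=\lambda_k(P).\]
\end{theorem}

The argument takes place directly in $\HH^3$. For $j<k$, the set where $\lambda_j<\lambda_{j+1}$ is open, and its components have locally free stabilizers (Lemma \ref{stabilizers}). Two invariant open sets with this property cannot cover $\HH^3$, because $H_3(M;\ZZ)\ne0$ (Lemma \ref{cover}). This gives Theorem \ref{equal}. The $\log(2k-1)$ Theorem, on which all the earlier proofs also rest, says that $\lambda_k\ge\log(2k-1)$, and Theorem \ref{main} follows in a few lines. Apart from the $\log(2k-1)$ Theorem, which serves only to supply the constant, we use nothing beyond textbook facts.

Several of the ideas have precedents. The plan of playing locally free stabilizers against the dimension of $M$ is that of Culler and Shalen: Lemma \ref{cover} is a homological substitute for \cite[Lemma 5.13]{cs}, and Lemma \ref{adjoin} is essentially \cite[Lemma 4.3]{cs}. Dependence and dependence closure were studied in free groups by Rosenmann \cite{Ros}, Miasnikov, Ventura and Weil \cite{MVW}, and Rosenmann and Ventura \cite{RV}. A related closure operation in $k$-free groups was developed by Guzman and Shalen \cite[Section 2]{GS2}. Forcing successive minima to coincide by a covering argument is an idea from the geometry of numbers, used by McMullen \cite{McM} to find well-rounded lattices. Our contribution is to apply it here, where it removes the need for the nerve and everything built on it. We have not found Theorem \ref{equal} in the literature.

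Section \ref{minima} introduces the functions $\lambda_j$. Sections \ref{homology} and \ref{groups} contain the topological and group-theoretic lemmas. In Section \ref{proofs} we prove the two theorems and recover the formulation used in \cite{Guzman}.

\section{Successive Minima and Preliminaries}\label{minima}

Throughout this section $M=\HH^3/\Gamma$ is closed and orientable, so that $\Gamma\le{\rm Isom}_+(\HH^3)$ is discrete, torsion-free and cocompact. If $P\in\HH^3$ lies over $p\in M$, then $P$ determines an isomorphism $\pi_1(M,p)\cong\Gamma$. Under it, the classes of loops of length less than $\lambda$ correspond to the elements $\gamma$ with $d(P,\gamma P)<\lambda$. By discreteness there are finitely many of these.

\begin{definitions}
A finite subset $T$ of a group is \emph{independent} if $\la T\ra$ is free with basis $T$. The empty set is independent, and so is every subset of an independent set. For $j\ge1$ and $P\in\HH^3$, the \emph{$j$-th successive minimum} at $P$ is
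\[
\lambda_j(P)=\min\Bigl\{\,\max_{t\in T}d(P,tP)\ :\ T\subset\Gamma\text{ is independent and }|T|=j\Bigr\}.
\]
The minimum exists because $\Gamma$ is discrete and, being non-elementary, has free subgroups of every finite rank.
\end{definitions}

\begin{para}\label{gap}
We have $\lambda_j\le\lambda_{j+1}$. Each $\lambda_j$ is continuous, since it is an infimum of $2$-Lipschitz functions. It is $\Gamma$-invariant, since $d(\gamma P,\gamma t\gamma^{-1}\cdot\gamma P)=d(P,tP)$ and conjugation preserves independence. Hence
\[U_j=\{P\in\HH^3:\lambda_j(P)<\lambda_{j+1}(P)\}\]
is open and $\Gamma$-invariant.
\end{para}

We quote the $\log(2k-1)$ Theorem of Anderson, Canary, Culler and Shalen \cite{ACCS} in the form that it takes after the Tameness Theorem \cite{Agol,CG}.

\begin{theorem}[{\cite[Theorem 4.1]{ACSsurgery}}]\label{log}
Let $k\ge2$, and suppose that $\xi_1,\dots,\xi_k$ freely generate a discrete subgroup of ${\rm Isom}_+(\HH^3)$. Then $\max_i d(P,\xi_iP)\ge\log(2k-1)$ for every $P\in\HH^3$.
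\end{theorem}

In our notation, $\lambda_k(P)\ge\log(2k-1)$ for all $P$.

\section{Invariant Covers and a Homological Argument}\label{homology}

The facts about group homology used here can be found in \cite{Brown}.

\begin{lemma}\label{cover}
Let $M=\HH^3/\Gamma$ be a closed, orientable hyperbolic $3$-manifold. Let $U$ and $V$ be $\Gamma$-invariant open subsets of $\HH^3$, and suppose that every component of $U$ and every component of $V$ has locally free stabilizer in $\Gamma$. Then $U\cup V\ne\HH^3$.
\end{lemma}

\begin{proof}
Let $X$ be one of $U$, $V$, $U\cap V$. The group $H_0(X)$ is free abelian on the components of $X$. As a $\Gamma$-module it is therefore a direct sum of modules $\ZZ[\Gamma/L]$, where each $L$ is the stabilizer of a component. Each $L$ is locally free; for $X=U\cap V$ this is because $L$ also stabilizes a component of $U$. Free groups have no homology in degrees $n\ge2$, and homology commutes with directed unions, so $H_n(L;\ZZ)=0$ for $n\ge2$. By Shapiro's lemma,
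\[H_n(\Gamma;H_0(X))\cong\bigoplus\nolimits_L H_n(L;\ZZ)=0\qquad(n\ge2).\]

Suppose that $U\cup V=\HH^3$. Since $H_1(\HH^3)=0$, the Mayer--Vietoris sequence ends in a short exact sequence of $\Gamma$-modules
\[0\to H_0(U\cap V)\to H_0(U)\oplus H_0(V)\to\ZZ\to0.\]
The associated long exact sequence contains
\[H_3(\Gamma;H_0(U)\oplus H_0(V))\to H_3(\Gamma;\ZZ)\to H_2(\Gamma;H_0(U\cap V)),\]
and both outer terms vanish. But $M$ is closed, orientable and aspherical, so the middle term is $H_3(M;\ZZ)\cong\ZZ$, a contradiction.
\end{proof}

\section{Group-Theoretic Lemmas}\label{groups}

\begin{definition}
Let $H$ be a subgroup of a group $\Gamma$, and let $\la x\ra$ be infinite cyclic. An element $g\in\Gamma$ \emph{depends} on $H$ if the homomorphism $H*\la x\ra\to\Gamma$ that is the inclusion on $H$ and sends $x$ to $g$ has non-trivial kernel.
\end{definition}

\begin{para}\label{facts}
We record four immediate properties.
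\begin{enumerate}[(a)]
\item If $g$ depends on $H$, then it depends on every subgroup containing $H$, and on some finitely generated subgroup of $H$.
\item If $g^m=h\in H$ with $m\ne0$, then $g$ depends on $H$, since $x^mh^{-1}$ is in the kernel.
\item If $ghg^{-1}=h'$ with $h,h'\in H-\{1\}$, then $g$ depends on $H$, since $xhx^{-1}(h')^{-1}$ is in the kernel.
\item If $T$ is a maximal independent subset of a finite set $S\subset\Gamma$, then every $g\in S$ depends on $\la T\ra$. For $g\in T$ this follows from (b). For $g\notin T$ it holds because $\la T\ra*\la x\ra$ is free on $T\cup\{x\}$, while $T\cup\{g\}$ is not independent.
\end{enumerate}
\end{para}

\begin{lemma}\label{adjoin}
Let $\Gamma$ be $k$-free, and let $H\le\Gamma$ have rank $r<k$. If $g$ depends on $H$, then $\rank\la H,g\ra\le r$.
\end{lemma}

\begin{proof}
Both $H$ and $\la H,g\ra$ have rank at most $r+1\le k$, so both are free. The free group $H*\la x\ra$ of rank $r+1$ maps onto $\la H,g\ra$ with non-trivial kernel. Since free groups of finite rank are Hopfian, $\la H,g\ra$ cannot have rank $r+1$.
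\end{proof}

\begin{lemma}\label{closure}
Let $\Gamma$ be $k$-free, and let $T\subset\Gamma$ have fewer than $k$ elements. Then $T$ lies in a locally free subgroup $A$ that contains every element depending on $A$.
\end{lemma}

\begin{proof}
Consider all finite sequences $g_1,\dots,g_n$ ($n\ge0$) in which each $g_i$ depends on $\la T,g_1,\dots,g_{i-1}\ra$. By Lemma \ref{adjoin}, the corresponding groups $\la T,g_1,\dots,g_n\ra$ have rank at most $|T|$, and so are free. By \ref{facts}(a), the concatenation of two such sequences is another, so these groups form a directed family. Let $A$ be their union.

Every finitely generated subgroup of $A$ lies in a member of the family, and is therefore free. If $g$ depends on $A$, then by \ref{facts}(a) it depends on a member of the family. We may append $g$ to the sequence defining that member, so $g\in A$.
\end{proof}

\section{The Theorems and the Bound on $r_M$}\label{proofs}

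In this section $k\ge3$, and $M=\HH^3/\Gamma$ is a closed, orientable hyperbolic $3$-manifold with $\Gamma$ $k$-free. Recall the sets $U_j$ from \ref{gap}.

\begin{lemma}\label{stabilizers}
If $1\le j<k$, then every component $W$ of $U_j$ has locally free stabilizer in $\Gamma$.
\end{lemma}

\begin{proof}
For $Q\in W$ set
\[S(Q)=\{\gamma\in\Gamma: d(Q,\gamma Q)<\lambda_{j+1}(Q)\}.\]
This finite set has no independent subset with $j+1$ elements. Since $\lambda_j(Q)<\lambda_{j+1}(Q)$, it has an independent subset with $j$ elements, and any such subset is maximal. Fix $P\in W$ and an independent $j$-element set $T_0\subset S(P)$. Let $A\supset T_0$ be the locally free group given by Lemma \ref{closure}. We will show that $A$ contains the stabilizer of $W$.

For any $Q\in W$ and any independent $j$-element set $T\subset S(Q)$, every element of $S(Q)$ depends on $\la T\ra$ by \ref{facts}(d). By \ref{facts}(a) and the choice of $A$, it follows that
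\begin{equation}\label{test}
S(Q)\subset A\quad\Longleftrightarrow\quad T\subset A.
\end{equation}
By continuity, the same set $T$ lies in $S(Q')$ for all $Q'\in W$ near $Q$. So (\ref{test}) shows that the condition $S(Q)\subset A$ is both open and closed in $W$. It holds at $P$, by (\ref{test}) with $T=T_0$. As $W$ is connected, it holds throughout $W$.

Now suppose that $\gamma W=W$, and choose $t\in T_0$. Then $1\ne t\in A$, and
\[\gamma t\gamma^{-1}\in\gamma S(P)\gamma^{-1}=S(\gamma P)\subset A.\]
By \ref{facts}(c), $\gamma$ depends on $A$. Hence $\gamma\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
By Lemmas \ref{stabilizers} and \ref{cover}, some point $P\in\HH^3$ lies in neither $U_{k-2}$ nor $U_{k-1}$. This means that $\lambda_{k-2}(P)=\lambda_{k-1}(P)=\lambda_k(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be given by Theorem \ref{equal}, and let $p$ be its image in $M$. By Theorem \ref{log},
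\[\lambda_{k-2}(P)=\lambda_k(P)\ge\log(2k-1).\]
Let $S$ be any set of elements of $\Gamma$ that move $P$ by less than $\log(2k-1)$. Then $S$ is finite and has no independent subset with $k-2$ elements. A maximal independent subset $T\subset S$ therefore has at most $k-3$ elements. Adjoin the remaining elements of $S$ to $\la T\ra$ one at a time. By \ref{facts}(d) and (a), each depends on the group obtained so far, so by Lemma \ref{adjoin} the rank never increases. Hence $\rank\la S\ra\le k-3$.
\end{proof}

We close with the formulation of \cite[Theorem 5.5]{Guzman}, which involves slightly larger groups. Every non-trivial element of $\Gamma$ lies in a unique maximal cyclic subgroup. Let $G_P(\lambda)$ be the group generated by those maximal cyclic subgroups that contain a non-trivial element moving $P$ by less than $\lambda$. Let $r_M(\lambda)$ be the least rank of a subgroup of $\Gamma$ that contains $G_P(\lambda)$ for some $P\in\HH^3$.

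\begin{corollary}
For $\lambda=\log(2k-1)$ there is a point $P\in\HH^3$ with $\rank G_P(\lambda)\le k-3$, and hence $r_M(\lambda)\le k-3$. In particular, if $\pi_1(M)$ is $5$-free, then $r_M(\log9)\le2$.
\end{corollary}

\begin{proof}
Take $P$ as in the last proof, and let $S$ consist of all the elements that move $P$ by less than $\lambda$. Then $\rank\la S\ra\le k-3$. The group $G_P(\lambda)$ is obtained from $\la S\ra$ by adjoining finitely many roots of elements of $S$. By \ref{facts}(b) and Lemma \ref{adjoin}, adjoining them one at a time does not increase the rank.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{Tameness of hyperbolic $3$-manifolds}, arXiv:math/0405568.

\bibitem{ACSsurgery} I. Agol, M. Culler and P. B. Shalen, \emph{Dehn surgery, homology and hyperbolic volume}, Algebr. Geom. Topol. \textbf{6} (2006), 2297--2312.

\bibitem{ACS} I. Agol, M. Culler and P. B. Shalen, \emph{Singular surfaces, mod $2$ homology, and hyperbolic volume, I}, arXiv:math/0506396.

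\bibitem{ACCS} J. W. Anderson, R. D. Canary, M. Culler and P. B. Shalen, \emph{Free Kleinian groups and volumes of hyperbolic $3$-manifolds}, J. Differential Geom. \textbf{43} (1996), 738--782.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic $3$-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006), 385--446.

\bibitem{cs} M. Culler and P. B. Shalen, \emph{Four-free groups and hyperbolic geometry}, arXiv:0806.1188.

\bibitem{Guzman} R. K. Guzman, \emph{Hyperbolic $3$-manifolds with $k$-free fundamental group}, arXiv:1201.5911.

\bibitem{GS} R. K. Guzman and P. B. Shalen, \emph{The geometry of $k$-free hyperbolic $3$-manifolds}, arXiv:1802.08350.

\bibitem{GS2} R. K. Guzman and P. B. Shalen, \emph{Hyperbolic volume, mod $2$ homology, and $k$-freeness}, arXiv:2010.03676.

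\bibitem{Hunt} J. E. Hunt, \emph{The Hanna Neumann Conjecture and the rank of the join}, arXiv:1509.04449.

\bibitem{McM} C. T. McMullen, \emph{Minkowski's conjecture, well-rounded lattices and topological dimension}, J. Amer. Math. Soc. \textbf{18} (2005), 711--734.

\bibitem{MVW} A. Miasnikov, E. Ventura and P. Weil, \emph{Algebraic extensions in free groups}, arXiv:math/0610880.

\bibitem{Ros} A. Rosenmann, \emph{On rank, root and equations in free groups}, Internat. J. Algebra Comput. \textbf{11} (2001), 375--390.

\bibitem{RV} A. Rosenmann and E. Ventura, \emph{Dependence over subgroups of free groups}, arXiv:2107.03154.

\bibitem{Soroko} I. Soroko, \emph{Realizable ranks of joins and intersections of subgroups in free groups}, arXiv:1901.04463.

\end{thebibliography}

\end{document}
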